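\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Strongly generated subcategories and their orthogonals]%
{Strongly generated subcategories, their orthogonals, and finite length ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80 (primary), 16E35, 14F08 (secondary)}
\keywords{Strong generation, thick subcategories, Ghost Lemma, exceptional sequences}

\newcommand{\Db}[1]{\mathbf{D}^{\rm b}(#1)}
\newcommand{\Dp}{\mathbf{D}^{+}(\mathcal{B})}
\newcommand{\DpA}{\mathbf{D}^{+}_{\mathcal{A}}(\mathcal{B})}
\newcommand{\thick}[2]{\langle #2\rangle_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\modu}{\mathrm{mod}\hbox{-}}
\newcommand{\modL}{\modu\Lambda}
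\newcommand{\cohX}{\mathrm{coh}\,\mathbb{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{set}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We prove that a strongly finitely generated thick subcategory of the bounded derived category of an arbitrary small abelian category is determined by its right orthogonal among the bounded below complexes. For noetherian algebras and proper schemes, such a subcategory is therefore the whole category once it contains the simple objects. An exceptional sequence over a finite dimensional algebra shows that bounded complexes do not suffice. We also show that perfect complexes of finite length detect strong generators, and that the converse of the Ghost Lemma holds without a dualizing complex.
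\end{abstract}
\maketitle

\section{Introduction}

A triangulated category can be measured by the number of cones needed to build all of its objects from a single one. The following notion is due to Bondal and Van den Bergh.

\begin{defn}[\cite{BvdB}]
For an object $M$ of a triangulated category, let $\thick{1}{M}$ consist of the direct summands of finite sums of shifts of $M$. Let $\thick{n+1}{M}$ consist of the direct summands of cones of morphisms from objects of $\thick{1}{M}$ to objects of $\thick{n}{M}$. The category is \emph{strongly finitely generated} if it equals $\thick{n}{M}$ for some $M$ and $n$.
\end{defn}

Consider a noetherian algebra (a module finite algebra over a commutative noetherian ring) or a projective scheme over a noetherian ring. Oppermann and \v{S}\v{t}ov\'\i\v{c}ek \cite[Theorem~2]{OS} proved that a strongly finitely generated thick subcategory $\T$ of its bounded derived category is the whole category if it contains the perfect complexes. This has been extended in two directions. Lank and Olander \cite{LO} treat all noetherian schemes and rings, and show that $\thick{n}{M}$ is the whole category as soon as it contains the perfect complexes. Elagin and Lunts \cite[Theorem~1.1]{EL} show that over a connected commutative noetherian ring it is enough to assume $\T\ne0$. In general some further hypothesis is needed, since $\T$ may be generated by an exceptional object.

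Our main result replaces these hypotheses by a necessary and sufficient one. It assumes nothing about the abelian category, and it also describes the proper subcategories.

\begin{thm}[see Theorem~\ref{thm.general}] \label{thm.intro}
Let $\A$ be a skeletally small abelian category and $\T$ a strongly finitely generated thick subcategory of $\Db\A$. Put
\[ \T^\perp=\{Z\in\mathbf{D}^+(\Ind\A)\mid \Hom(\T,Z)=0\}. \]
Then $\T=\{X\in\Db\A\mid\Hom(X,\T^\perp)=0\}$. In particular $\T=\Db\A$ if and only if $\T^\perp=0$. If $\A$ is $\Ext$-finite over a commutative noetherian ring, it suffices to use those $Z$ whose cohomology lies in $\A$.
\end{thm}

Here $\Ind\A$ is the category of all modules, or of all quasi-coherent sheaves, in the cases of interest. The condition $\T^\perp=0$ is often easy to verify.

\begin{cor} \label{cor.intro}
A strongly finitely generated thick subcategory $\T$ of $\Db\A$ equals $\Db\A$ in each of the following cases.
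\begin{enumerate}
\item $\A=\modL$ for a noetherian algebra $\Lambda$, and every simple module is a quotient of the highest non-zero cohomology of some object of $\T$.
\item $\A=\cohX$ for a scheme $\X$ proper over a noetherian ring, and every closed point is the support of some object of $\T$.
\item $\A=\cohX$ for a noetherian scheme $\X$, and every point is the generic point of an irreducible component of the support of some object of $\T$.
\item $\A=\cohX$ for a connected noetherian scheme $\X$, and $\T$ is non-zero and closed under tensoring with perfect complexes. The last condition is automatic if $\X$ is quasi-affine.
\end{enumerate}
\end{cor}

The hypotheses in (1)--(3) hold if $\T$ contains the perfect complexes. Those in (1) and (2) also hold if $\T$ contains the simple objects of $\A$, and (1) applies to every non-zero $\T$ if $\Lambda$ is local. Part (4) contains the theorem of Elagin and Lunts. Its counterpart for tensor ideals of perfect complexes is due to Steen and Stevenson \cite[Theorem~4.1]{SS}.

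One would like to state Theorem~\ref{thm.intro} inside $\Db\A$. For a smooth projective variety this is possible, since $\T$ is then admissible by \cite{BvdB}. We show that it is impossible in general, even if both orthogonals are used.

\begin{thm}[see Section~\ref{sec.example}] \label{thm.example}
Over any field there are a finite dimensional algebra $\Lambda$ and a strongly finitely generated thick subcategory $\T\subsetneq\Db\modL$ whose left and right orthogonals in $\Db\modL$ are both zero. The subcategory $\T$ is generated by an exceptional sequence of four modules.
\end{thm}

Next we drop the assumption that $\thick{n}{M}$ is triangulated. For noetherian algebras and proper schemes, the theorem of Lank and Olander has a version which needs only perfect complexes \emph{of finite length}, meaning that the total cohomology has finite length.

\begin{thm}[see Section~\ref{sec.main}] \label{thm.level}
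Let $M\in\Db\A$, and suppose that $\thick{n}{M}$ contains all perfect complexes of finite length.
\begin{enumerate}
\item If $\A=\modL$ for a noetherian algebra $\Lambda$, then $\Db\A=\thick{n}{M}$.
\item If $\A=\cohX$, where $\X$ is proper over a noetherian ring and is covered by $c$ affine open subsets, then $\Db\A=\thick{cn}{M}$.
\end{enumerate}
\end{thm}

For commutative $\Lambda$, part (1) is closely related to the local-global principle of Letz \cite{Letz}. In (2) one cannot replace $cn$ by $n$ (Remark~\ref{rem.elliptic}). We have not determined the optimal bound. We also leave open whether properness can be dropped from Corollary~\ref{cor.intro}(2), and whether Theorem~\ref{thm.example} has an analogue for projective schemes.

A morphism $f$ is an \emph{$M$-ghost} if $\Hom(M[i],f)=0$ for all $i$, and an \emph{$M$-coghost} if $\Hom(f,M[i])=0$ for all $i$. Part (1) above comes from a refinement of the converse for coghosts in \cite[Theorem~24]{OS}. The refinement also settles the corresponding question for ghosts.

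\begin{thm}[see Theorem~\ref{thm.ghost}] \label{thm.ghost_intro}
Let $\Lambda$ be a noetherian algebra and $M,X\in\Db\modL$. Then $X\in\thick{n}{M}$ if and only if every composite of $n$ $M$-ghosts in $\Db\modL$ starting at $X$ is zero.
\end{thm}

This was known for commutative rings with a dualizing complex \cite[2.13]{Letz}. Liu and Pollitz \cite{LP} record the case of an arbitrary commutative noetherian ring as open, and prove a partial result.

The idea of looking for an adjoint among bounded below complexes comes from \cite[Proposition~3.6]{EL}, where one is constructed for affine schemes by a representability theorem that uses $\Ext$-finiteness. We use instead a lifting argument in the homotopy category of injectives, which needs no finiteness. That a bound on the number of cones limits how far down cohomology can reach is also the mechanism of \cite[\S3]{LO}.

Section~\ref{sec.setup} fixes the setting, states the general theorem and deduces Corollary~\ref{cor.intro}. Section~\ref{sec.towers} shows that localizing away from $\T$ preserves bounded below complexes. Section~\ref{sec.main} contains the proofs of the main results, and Section~\ref{sec.example} the example.

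\section{General setup}
\label{sec.setup}

We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$, and $\tau_{\le m}$, $\tau_{\ge m}$ for the canonical truncations.

\begin{set} \label{set.general}
Let $\A$ be a skeletally small abelian category and $\B=\Ind\A$. Thus $\B$ is a Grothendieck category, $\A$ is its subcategory of finitely presentable objects, and every object of $\B$ is a direct limit of objects of $\A$. Let $\DpA\subseteq\Dp$ be the triangulated subcategory of complexes with cohomology in $\A$. We identify $\Db\A$ with the objects of $\DpA$ that have bounded cohomology.

We call $\A$ \emph{$\Ext$-finite} if it is linear over a commutative noetherian ring $R$ and all $\Ext^i$-groups in $\A$ are finitely generated over $R$.
\end{set}

Noetherian $R$-algebras and proper $R$-schemes give $\Ext$-finite categories. In the $\Ext$-finite case $\Hom(X,Z)$ is finitely generated for $X\in\Db\A$ and $Z\in\DpA$, because it equals $\Hom(X,\tau_{\le m}Z)$ for $m\gg0$.

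\begin{thm} \label{thm.general}
In Setup~\ref{set.general}, let $\T$ be a strongly finitely generated thick subcategory of $\Db\A$, and let $X\in\Db\A$ be an object not in $\T$. Then there is $Z\in\Dp$ with $\Hom(\T,Z)=0$ and $\Hom(X,Z)\ne0$. If $\A$ is $\Ext$-finite, one can take $Z\in\DpA$.
\end{thm}

The proof is given in Section~\ref{sec.main}. To apply the theorem, recall that
\begin{equation} \label{eq.extreme}
\Hom(N,Z)=\Hom(H^0N,H^0Z)\quad\text{if } N\in\mathbf{D}^{\le0} \text{ and } Z\in\mathbf{D}^{\ge0}.
\end{equation}
Hence $\T^\perp=0$ whenever every object of $\A$ is a quotient of an object of $\T\cap\A$. This applies to $\T=\Db\A$, so Theorem~\ref{thm.intro} follows. It also recovers the abstract form \cite[Theorem~7]{OS} of the theorem of Oppermann and \v{S}\v{t}ov\'\i\v{c}ek.

On a noetherian scheme $\X$, every injective quasi-coherent sheaf is a sum of sheaves $J(x)$, $x\in\X$. Here $J(x)$ is the direct image of the injective hull of $k(x)$ under $\Spec\OO_{\X,x}\to\X$; see \cite[\S II.7]{Har}. For $Z\in\mathbf{D}^+(\mathrm{Qcoh}\,\X)$ let $\Sigma(Z)$ be the set of points $x$ such that $J(x)$ occurs in the minimal injective resolution of $Z$.

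\begin{lem} \label{lem.support}
Let $N\in\Db\cohX$ and $Z\in\mathbf{D}^+(\mathrm{Qcoh}\,\X)$.
\begin{enumerate}
\item If $\Supp N\cap\Sigma(Z)=\emptyset$, then $\Hom^*(N,Z)=0$.
\item Let $y\in\Sigma(Z)$ have no proper specialization in $\Sigma(Z)$. If $y$ is the generic point of an irreducible component of $\Supp N$, then $\Hom^*(N,Z)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $J$ is a sum of sheaves $J(x)$ with $x\notin\Supp N$, then $\Hom(N,J[i])=\Hom(H^{-i}N,J)=0$. As $N$ is bounded, $N$ is then left orthogonal to every bounded below complex of such sheaves. This gives (1).

For (2), replace $Z$ by its minimal injective resolution. Write $\Supp N=\overline{\{y\}}\cup W$ with $W$ closed and $y\notin W$. For a closed set $V$, the subcomplex $Z_V\subseteq Z$ of sections supported in $V$ consists of the summands $J(x)$ with $x\in V$. By the first paragraph, $\Hom^*(N,Z)=\Hom^*(N,Z_{\Supp N})$. No point of $\Sigma(Z)$ lies in both $\overline{\{y\}}$ and $W$. So $Z_{\Supp N}=Z'\oplus Z_W$, where $Z'=Z_{\overline{\{y\}}}$ is a complex of sums of copies of $J(y)$.

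By adjunction $\Hom^*(N,Z')=\Hom^*_{\OO_{\X,y}}(N_y,Z'_y)$. Let $q$ be the lowest degree in which $Z'$ is non-zero. By minimality $H^q(Z'_y)\ne0$, and this module contains $k(y)$. The highest cohomology of $N_y$ maps onto $k(y)$, so \eqref{eq.extreme} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.intro}]
In cases (1)--(3) we take a non-zero $Z\in\T^\perp$ and derive a contradiction. In (1) and (2) we may assume $Z\in\DpA$.

(1) Choose a maximal ideal $\m\subseteq R$ with $Z_\m\ne0$, and let $K$ be the Koszul complex on generators of $\m$. Then $K\otimes_RZ$ lies in $\T^\perp$. It is non-zero by Nakayama's lemma, and its cohomology modules have finite length. Its lowest cohomology therefore contains a simple module, contradicting \eqref{eq.extreme}.

(2) Choose a closed point $x$ with $Z_x\ne0$, and let $K$ be the Koszul complex on generators of the maximal ideal of $\OO_{\X,x}$. Again $K\otimes Z_x\ne0$. Since $K\otimes J(x')_x$ is acyclic for $x'\ne x$, we have $x\in\Sigma(Z)$. This contradicts Lemma~\ref{lem.support}(2).

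(3) Apply Lemma~\ref{lem.support}(2) to a point of $\Sigma(Z)$ whose closure is minimal.

(4) Write $\T=\thick{n}{M}$ and $W=\Supp M$. For $y\in W$ there is a perfect complex with support $\overline{\{y\}}$ by \cite[Lemma~3.4]{Tho}. Its tensor product with $M$ lies in $\T$ and has the same support. So Lemma~\ref{lem.support}(2) gives $\Sigma(Z)\cap W=\emptyset$ for every $Z\in\T^\perp$. By Lemma~\ref{lem.support}(1) and Theorem~\ref{thm.general}, $\T$ contains every complex supported in $W$.

Let $\mathcal I$ be the ideal sheaf of $W$, and let $\mathcal I^s$ annihilate the cohomology sheaves of $M$. Then $\mathcal I^{sn}$ annihilates those of every object of $\T$, in particular $\OO_\X/\mathcal I^{sn+1}$. By Nakayama's lemma $\mathcal I^{sn}$ vanishes in a neighbourhood of $W$, so $W$ is open. Hence $W=\X$ and $\T=\Db\cohX$. Finally, on a quasi-affine scheme the perfect complexes form the thick subcategory generated by $\OO_\X$.
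\end{proof}

\section{Ghosts and localization in $\Dp$}
\label{sec.towers}

Let $\K$ be the homotopy category of all complexes of injective objects of $\B$. Injective resolutions $Y\mapsto\mathbf{i}Y$ identify $\Dp$ with a full subcategory of $\K$. Every chain map from a bounded below acyclic complex to a complex of injectives is null-homotopic. Hence
\[ \Hom_\K(\mathbf{i}Y,I)=\Hom_{\mathbf{K}(\B)}(Y,I) \]
for $Y$ bounded below and $I\in\K$. It follows that the termwise sum of a uniformly bounded below family is a coproduct in $\K$, and that $\Hom(A[-i],I)=H^i\Hom(A,I)$ for $A\in\A$.

We use the following known facts.
\begin{enumerate}
\item[(K1)] The category $\K$ is compactly generated, and its subcategory of compact objects is $\Db\A$ \cite[Theorem~4.9]{Kra}.
\item[(K2)] Let $\T\subseteq\Db\A$ be thick, and let $\Loc\T$ be the localizing subcategory of $\K$ that it generates. Each $Y\in\K$ lies in a triangle $\Gamma Y\to Y\to LY\to\Gamma Y[1]$ with $\Gamma Y\in\Loc\T$ and $\Hom(\Loc\T,LY)=0$. Every morphism from a compact object to an object of $\Loc\T$ factors through an object of $\T$ \cite[\S\S1--2]{Nee1}, \cite[Theorem~4.3.3]{Nee2}.
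\item[(K3)] If $M$ and $X$ are compact, and $X$ is a summand of an iterated extension of $n$ coproducts of shifts of $M$, then $X\in\thick{n}{M}$ \cite[Proposition~2.2.4]{BvdB}.
\item[(K4)] (Ghost Lemma) In any triangulated category, let $X\in\thick{n}{M}$. Then $\Hom(X,f)=0$ for every composite $f$ of $n$ $M$-ghosts, and $\Hom(f,X)=0$ for every composite $f$ of $n$ $M$-coghosts \cite[Lemma~4.11]{Rou}.
\end{enumerate}

\begin{lem} \label{lem.bounded}
Let $I\in\K$ and $b\in\Z$. If $\Hom(A[-i],I)=0$ for all $A\in\A$ and $i<b$, then $I$ is isomorphic in $\K$ to an object of $\Dp$.
\end{lem}

\begin{proof}
The cycles $Z^i(I)$ are the sum of the images of maps from objects of $\A$, so $H^i(I)=0$ for $i<b$. Hence the cone $C$ of $I\to\tau_{\ge b}I\to\mathbf{i}\tau_{\ge b}I$ is acyclic. It satisfies $H^i\Hom(A,C)=0$ for all $A\in\A$ and $i<b-1$. We extend this vanishing to all $i$ by induction. Then $C=0$ by (K1).

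Assume the vanishing in degree $i-1$, and let $f\colon A\to Z^i(C)$. Pull back the epimorphism $C^{i-1}\to Z^i(C)$ along $f$, and write the pullback as a direct limit of objects of $\A$. One of these, say $A'$, maps onto $A$. We get an exact sequence $0\to A''\to A'\to A\to0$ in $\A$ such that the class of $f$ vanishes in $H^i\Hom(A',C)$. This class then comes from $H^{i-1}\Hom(A'',C)=0$.
\end{proof}

The next lemma is the usual Adams resolution \cite{Chr}, also used to study levels of compact objects in \cite{DLS}. We record that it stays within $\Dp$.

\begin{lem} \label{lem.tower}
Let $M\in\Db\A$ and $Y\in\Dp$. There is a sequence of $M$-ghosts $Y=Y_0\to Y_1\to\cdots$ in $\Dp$, with triangles $P_n\to Y\to Y_n\to P_n[1]$, such that:
\begin{enumerate}
\item $P_n$ is an iterated extension of $n$ coproducts of shifts of $M$.
\item If $Y\in\Db\A$ and $Y\to Y_n$ is zero, then $Y\in\thick{n}{M}$.
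\item If $\A$ is $\Ext$-finite and each $\Hom(M[i],Y)$ is finitely generated over $R$, then $P_n\in\DpA$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $Y_j$ has been constructed. Choose generators of each group $\Hom(M[i],Y_j)$. They define a map to $Y_j$ from a coproduct $U_j$ of shifts of $M$, and we let $Y_{j+1}$ be its cone. The groups vanish for $i\gg0$, so $U_j\in\Dp$. The octahedral axiom gives (1), and (K3) gives (2).

In the situation of (3), choose finitely many $R$-module generators for each $i$. Then each $H^q(U_j)$ is a finite sum of objects of $\A$. So $U_j\in\DpA$, and each $\Hom(M[i],Y_{j+1})$ is again finitely generated.
\end{proof}

We come to the main result of this section.

\begin{prop} \label{prop.local}
Suppose that $\T=\thick{n}{M}$ is a thick subcategory of $\Db\A$. Then $\Gamma$ and $L$ preserve $\Dp$. If $\A$ is $\Ext$-finite, they also preserve $\DpA$.
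\end{prop}

\begin{proof}
It is enough to treat $\Gamma$. Let $Y\in\Dp$, and take $P=P_n$ from Lemma~\ref{lem.tower}. Since $P\in\Loc\T$, the map $P\to Y$ lifts to $p\colon P\to\Gamma Y$.

We claim that $\Hom(W,p)$ is surjective for every $W\in\Db\A$. By (K2) any map $W\to\Gamma Y$ factors through an object of $\T$, so we may assume $W\in\T$. Then $\Hom(W,\Gamma Y)=\Hom(W,Y)$. By (K4) every map $W\to Y$ vanishes on composition with $Y\to Y_n$, and so lifts to $P$. This proves the claim.

Choose $b$ with $P\in\mathbf{D}^{\ge b}(\B)$. The claim gives $\Hom(A[-i],\Gamma Y)=0$ for $A\in\A$ and $i<b$. So $\Gamma Y\in\Dp$ by Lemma~\ref{lem.bounded}. Applying the claim to all maps $A\to Z^i(\Gamma Y)$ with $A\in\A$, we also see that $H^i(p)$ is an epimorphism.

Now let $\A$ be $\Ext$-finite, and let each $\Hom(M[i],Y)$ be finitely generated, as is the case for $Y\in\DpA$. Then $P\in\DpA$, so
\begin{equation} \label{eq.fg}
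H^i(\Gamma Y)\text{ is a quotient of an object of }\A\text{ for every } i.
\end{equation}
Complete $p$ to a triangle $F\to P\to\Gamma Y\to F[1]$. Then $F\in\Dp$ and $F=\Gamma F$, and each $\Hom(M[i],F)$ is finitely generated. So \eqref{eq.fg} applies to $F$ too. The exact sequence $H^i(F)\to H^i(P)\to H^i(\Gamma Y)\to0$ now presents $H^i(\Gamma Y)$ as the cokernel of a morphism in $\A$.
\end{proof}

\section{Main results}
\label{sec.main}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
Take $Z=LX$. By Proposition~\ref{prop.local} it lies in $\Dp$, and in $\DpA$ if $\A$ is $\Ext$-finite. Suppose that $X\to LX$ is zero. Then $X$ is a summand of $\Gamma X$, so by (K2) its identity factors through an object of $\T$. This contradicts $X\notin\T$.
\end{proof}

We turn to complexes of finite length. Let $\Lambda$ be a noetherian $R$-algebra, $\A=\modL$ and $M\in\Db\A$. By a \emph{perfect $n$-chain} over $X\in\DpA$ we mean a sequence
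\[ P_n\to P_{n-1}\to\cdots\to P_0\to X \qquad (n\ge0) \]
with non-zero composite, in which the $P_j$ are perfect and the maps $P_j\to P_{j-1}$ are $M$-coghosts.

\begin{lem} \label{lem.koszul}
Given a perfect $n$-chain over $X$, there is another one whose terms $P'_j$ have finite length, and such that $P'_0\to X$ factors through $P_0\to X$.
\end{lem}

\begin{proof}
Represent the $P_j$ by bounded complexes of finitely generated projectives, and the coghosts by chain maps. Let $f\colon P_n\to X$ be the composite. Choose a maximal ideal $\m\subseteq R$ such that $f$ is non-zero in $\Hom(P_n,X)_\m$, and let $x\in\m$.

Let $K_t$ be the complex $R\xrightarrow{x^t}R$ in degrees $0$ and $1$, with its projection $\epsilon\colon K_t\to R$. Choose $s$ such that $x^s$ annihilates the $x$-power torsion in each of the finitely generated $R$-modules $\Hom^*(P_j,M)$. Let $\iota\colon K_t\to K_{t+s}$ be the identity in degree $0$ and $x^s$ in degree $1$.

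For $g\colon P_j\to P_{j-1}$ in the chain, we claim that
\[ \iota\otimes g\colon K_t\otimes P_j\to K_{t+s}\otimes P_{j-1} \]
is a coghost. Let $h\colon K_{t+s}\otimes P_{j-1}\to M[i]$. Its restriction to the subcomplex $P_{j-1}[-1]$ is annihilated by $x^{t+s}$, hence by $x^s$. So $h(\iota\otimes1)$ vanishes on $P_{j-1}[-1]$, and equals $h'(\epsilon\otimes1)$ for some $h'\colon P_{j-1}\to M[i]$. Thus $h(\iota\otimes g)=h'g(\epsilon\otimes1)=0$, as claimed.

The sequence
\[ K_t\otimes P_n\to K_{t+s}\otimes P_{n-1}\to\cdots\to K_{t+ns}\otimes P_0\to X \]
has composite $f(\epsilon\otimes1)$. The kernel of $\Hom(P_n,X)\to\Hom(K_t\otimes P_n,X)$ is $x^t\Hom(P_n,X)$. By Krull's intersection theorem, the composite is therefore still non-zero at $\m$ for $t\gg0$. The cohomology of the new terms is annihilated by a power of $x$. Repeating the construction for each of finitely many generators of $\m$ proves the lemma.
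\end{proof}

\begin{thm} \label{thm.ghost}
Let $\Lambda$ be a noetherian algebra, $M,X\in\Db\modL$ and $n\ge1$. The following are equivalent.
\begin{enumerate}
\item $X\in\thick{n}{M}$.
\item There is no perfect $n$-chain over $X$ whose terms $P_j$ have finite length.
\item Every composite $X\to Z_0\to Z_1\to\cdots\to Z_n$ is zero, where the $Z_j\in\Db\modL$ have finite length and the maps $Z_{j-1}\to Z_j$ are $M$-ghosts.
\end{enumerate}
\end{thm}

The passage to the completion below follows \cite{Letz,LP}. The point is that complexes of finite length descend from the completion.

\begin{proof}
By (K4), (1) implies (2) and (3).

(2) $\Rightarrow$ (1). By \cite[Theorem~24]{OS}, if $X\notin\thick{n}{M}$ then there is a perfect $n$-chain over $X$. Apply Lemma~\ref{lem.koszul}.

(3) $\Rightarrow$ (1). Let $X\notin\thick{n}{M}$. Lemma~\ref{lem.tower} gives a non-zero composite $X\to X_n$ of $n$ $M$-ghosts in $\Dp$. Choose a maximal ideal $\m\subseteq R$ at which it is non-zero. Let $\widehat R$ be the $\m$-adic completion, and write $\widehat{Y}=\widehat R\otimes_RY$. By flatness,
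\[ \Hom_{\widehat\Lambda}(\widehat W,\widehat Y)=\widehat R\otimes_R\Hom_\Lambda(W,Y) \]
for $W\in\Db\modL$ and $Y\in\Dp$. So $\widehat X\to\widehat X_n$ is a non-zero composite of $n$ $\widehat M$-ghosts, and $\widehat X\notin\thick{n}{\widehat M}$ by (K4).

The ring $\widehat R$ has a dualizing complex $\omega$ \cite[\S V.10]{Har}, which we take to be a bounded complex of injectives. The functor $\Hom_{\widehat R}(-,\omega)$ is a duality between $\Db{\modu\widehat\Lambda}$ and $\Db{\modu\widehat\Lambda^{\rm op}}$. It preserves complexes of finite length and exchanges ghosts with coghosts. Apply the implication (2) $\Rightarrow$ (1) to the duals of $\widehat X$ and $\widehat M$, and dualize back. We obtain a non-zero composite $\widehat X\to Z_0\to\cdots\to Z_n$, where the $Z_j$ have finite length and the maps between them are $\widehat M$-ghosts.

The $Z_j$ also have finite length over $\Lambda$, and $\Hom_\Lambda(W,Z_j)=\Hom_{\widehat\Lambda}(\widehat W,Z_j)$ for $W\in\Db\modL$. Taking $W=M[i]$ and $W=X$ shows that (3) fails.
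\end{proof}

Since $X\to Z_0\to Z_1$ is itself a ghost, Theorem~\ref{thm.ghost_intro} follows.

\begin{proof}[Proof of Theorem~\ref{thm.level}]
(1) If $P_0\in\thick{n}{M}$, every composite of $n$ coghosts ending at $P_0$ is zero. So condition (2) of Theorem~\ref{thm.ghost} holds for every $X$.

(2) Let $Y\in\Db\cohX$, and take the sequence $Y=Y_0\to Y_1\to\cdots$ of Lemma~\ref{lem.tower}. It lies in $\DpA$. Choose $m$ with $Y\in\mathbf{D}^{\le m}$, and put $V_j=\tau_{\le m}Y_{jn}\in\Db\cohX$. Consider the induced maps $f_j\colon V_{j-1}\to V_j$ and the composites $g_j\colon V_{j-1}\to Y_{jn}$.

We first show that $g_j$ vanishes on the stalk at each closed point $x$. Suppose not. A brutal truncation of a free resolution gives a perfect complex $P$ over $\OO_{\X,x}$, and a map $P\to(V_{j-1})_x$ whose composite with $(g_j)_x$ is non-zero. By the case $n=0$ of Lemma~\ref{lem.koszul}, we may assume that $P$ has finite length. Its direct image $\widetilde P$ on $\X$ is then perfect and supported at $x$, and $\Hom(\widetilde P,Z)=\Hom(P,Z_x)$ for all $Z\in\Dp$. So there is a non-zero composite
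\[ \widetilde P\to V_{j-1}\to Y_{(j-1)n}\to Y_{jn}. \]
This contradicts (K4), since $\widetilde P\in\thick{n}{M}$.

As $V_{j-1}\in\mathbf{D}^{\le m}$, it follows that $f_j$ vanishes on the stalks at closed points, and hence on all stalks. It therefore vanishes on every affine open set, because $\Hom$ between bounded complexes of finitely generated modules commutes with localization.

Next, suppose that $f\colon V\to V'$ vanishes on an open set $U$ and that $f'\colon V'\to V''$ vanishes on an open set $U'$. Then $f'f$ vanishes on $U\cup U'$. To see this, assume $\X=U\cup U'$ and put $W=\X\setminus U\subseteq U'$. The map $f$ factors through the local cohomology $\mathbf{R}\Gamma_WV'\to V'$. The composite $\mathbf{R}\Gamma_WV'\to V'\to V''$ is zero, since by excision it is determined by its restriction to $U'$.

By induction on the affine cover we get $f_c\cdots f_1=0$. Thus $Y\to Y_{cn}$ is zero, and $Y\in\thick{cn}{M}$ by Lemma~\ref{lem.tower}(2).
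\end{proof}

\begin{rem} \label{rem.elliptic}
Let $\X$ be a complex elliptic curve, $\mathcal L$ a very ample line bundle and $M=\OO\oplus\mathcal L$. For each closed point $x$, some pencil in $|\mathcal L|$ defines a map $\pi\colon\X\to\mathbb P^1$ which is \'etale at $x$ and has $\pi^*\OO(1)=\mathcal L$. A torsion sheaf of length $t$ on $\mathbb P^1$ is the cone of a map $\OO^t\to\OO(1)^t$. Pulling back and taking a summand gives $\OO/\m_x^t\in\thick{2}{M}$. So all complexes of finite length lie in $\thick{2}{M}$.

Now let $\mathcal N$ be a non-trivial line bundle of degree $0$. By Serre duality there is a non-zero composite $\mathcal N\to\mathcal N\otimes\mathcal L\to\mathcal N[1]$. Both maps are $M$-ghosts, because $\Hom^*(\OO,\mathcal N)=0=\Hom^*(\mathcal L,\mathcal N\otimes\mathcal L)$. Hence $\mathcal N\notin\thick{2}{M}$.
\end{rem}

\section{An exceptional sequence with vanishing orthogonals}
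\label{sec.example}

We prove Theorem~\ref{thm.example} by constructing three algebras $\Lambda_0$, $\Lambda_1$ and $\Lambda$ over a field $k$. Write $D=\Hom_k(-,k)$.

Let $U=k\oplus V$ be the $\Z/2$-graded algebra with $V^2=0$, where $V$ has dimension $2$ in each of the two degrees. Let $\Lambda_0$ be a finite dimensional algebra whose modules are the $\Z/2$-graded modules over the commutative algebra $U\otimes_kU$, for instance the smash product. It has two simple modules $S_0$ and $S_1$, indexed by their degrees. Put $S=S_0\oplus S_1$ and
\[ F=U\otimes_kk,\qquad G=k\otimes_kDU(1), \]
where $(1)$ shifts the grading. There are exact sequences
\[ 0\to S^2\to F\to S_0\to0,\qquad 0\to S_1\to G\to S^2\to0. \]
Let $u$ be the composite $G\to S^2\to F$.

\begin{lem} \label{lem.count}
\begin{enumerate}
\item $\Hom^*(F,G)=0$.
\item Let $X\in\Db{\modu\Lambda_0}$. If $\Hom^*(S,X)$ is finite dimensional and $\Hom^*(u,X)=0$, then $X=0$.
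\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $F$ is induced, along the flat inclusion of the second tensor factor $U$, from the simple module in degree $0$. The restriction of $G$ to that factor is injective, with socle in degree $1$.

(2) Put $b_i=\dim\Hom^*(S_i,X)$ and $b=b_0+b_1$. The map $\Hom^*(u,X)$ is the composite
\[ \Hom^*(F,X)\to\Hom^*(S^2,X)\to\Hom^*(G,X). \]
By the two exact sequences, the first map has rank at least $2b-b_0$, and the kernel of the second has dimension at most $b_1$. So $2b-b_0\le b_1$, that is, $b=0$. Then $X=0$ by \eqref{eq.extreme}.
\end{proof}

Let $\Lambda_1$ be the triangular matrix algebra whose modules are the following data: a $\Lambda_0$-module $X$, vector spaces $V_1,V_2,V_3$, and linear maps $\alpha\colon V_2\to V_1$,
\[ \phi_1\colon V_1\to\Hom(G,X),\quad \phi_2\colon V_2\to\Hom(F,X),\quad \phi_3\colon V_3\to\Hom(S,X), \]
such that $\phi_1(\alpha v)=\phi_2(v)\circ u$ for all $v\in V_2$. We denote such a module by $(X,V_1,V_2,V_3)$. The functors $V_1,V_2,V_3$ are represented by the projective modules
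\[ Q_1=(G,k,0,0),\qquad Q_2=(F,k,k,0),\qquad Q_3=(S,0,0,k), \]
and there is a map $Q_1\to Q_2$ extending $u$.

The inclusion $N\mapsto(N,0,0,0)$ of $\modu\Lambda_0$ is exact and has an exact right adjoint. Hence $\Hom^*_{\Lambda_1}(N,Z)=\Hom^*_{\Lambda_0}(N,X)$ for any bounded complex $Z=(X,V_1,V_2,V_3)$. Put
\[ E_1=Q_1,\qquad E_2=Q_2/F=(0,k,k,0),\qquad E_3=Q_3/S=(0,0,0,k). \]

\begin{lem} \label{lem.middle}
We have $\Hom^*(E_i,E_i)=k$ for each $i$, and
\[ \Hom^*(E_1,E_3)=\Hom^*(E_2,E_3)=\Hom^*(E_2,E_1)=0. \]
If $Z\in\Db{\modu\Lambda_1}$ satisfies $\Hom^*(E_i,Z)=0$ for $i=1,2,3$, then $Z=0$.
\end{lem}

\begin{proof}
For $Z=(X,V_1,V_2,V_3)$ we have $\Hom^*(E_1,Z)=H^*V_1$. The spaces $\Hom^*(E_2,Z)$ and $\Hom^*(E_3,Z)$ are the third terms in the long exact sequences containing the restriction maps
\[ \rho_2\colon H^*V_2\to\Hom^*(F,X),\qquad \rho_3\colon H^*V_3\to\Hom^*(S,X). \]
The first assertions follow by taking $Z=E_j$, and using Lemma~\ref{lem.count}(1) for $\Hom^*(E_2,E_1)$.

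Now let $Z$ be right orthogonal to all three modules. Then $H^*V_1=0$, and $\rho_2$ and $\rho_3$ are bijective. In particular $\Hom^*(S,X)$ is finite dimensional. The composite $G\xrightarrow{u}F\to Q_2$ factors through $Q_1$, so $\Hom^*(u,X)\circ\rho_2$ factors through $H^*V_1=0$. Thus $\Hom^*(u,X)=0$, and $X=0$ by Lemma~\ref{lem.count}(2). Then $V_2$ and $V_3$ are acyclic too.
\end{proof}

One more vertex takes care of the left orthogonal.

\begin{proof}[Proof of Theorem~\ref{thm.example}]
Let $N=\Lambda_1/\operatorname{rad}\Lambda_1$, and let $\Lambda$ be the one-point coextension of $\Lambda_1$ by $N$. Its modules are pairs $(Z,W)$ of a $\Lambda_1$-module and a vector space, together with a $\Lambda_1$-linear map $Z\to W\otimes_kN$. We identify a $\Lambda_1$-module $Z'$ with $(Z',0)$. This inclusion is exact and has an exact left adjoint, so
\[ \Hom^*_\Lambda((Z,W),Z')=\Hom^*_{\Lambda_1}(Z,Z') \]
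for bounded complexes. The module $E_0=(0,k)$ is projective and represents $W$. The module $J=(N,k)$, with the identity as structure map, is injective and represents $DW$. There is an exact sequence $0\to E_0\to J\to N\to0$.

By Lemma~\ref{lem.middle}, $(E_3,E_1,E_2,E_0)$ is an exceptional sequence. Let $\T$ be the thick subcategory of $\Db\modL$ that it generates. The finite sums of shifts of an exceptional object form a triangulated subcategory. Moreover, if $\mathcal U$ and $\mathcal V$ are triangulated subcategories with $\Hom(\mathcal U,\mathcal V)=0$, then so is the class of objects $Y$ in triangles $Y'\to Y\to Y''\to Y'[1]$ with $Y'\in\mathcal U$ and $Y''\in\mathcal V$. Hence $\T=\thick{4}{E_0\oplus E_1\oplus E_2\oplus E_3}$.

Taking the $\Lambda_0$-component sends $E_1$ to $G$ and the other $E_i$ to zero. By Lemma~\ref{lem.count}(1), it therefore sends $\T$ into the right orthogonal of $F$. So $F\notin\T$, and $\T$ is proper.

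Let $(Z,W)\in\Db\modL$ be right orthogonal to $\T$. Then $W$ is acyclic, so $(Z,W)\cong(Z,0)$. This is zero by Lemma~\ref{lem.middle}.

Finally, let $(Z,W)\in\Db\modL$ be left orthogonal to $\T$. Orthogonality to $E_0$ gives $\Hom^*_{\Lambda_1}(Z,N)\cong DH^*W$, which is finite dimensional. So the minimal projective resolution of $Z$ over $\Lambda_1$ is bounded, and $Z$ is perfect. For the Nakayama functor $\nu$ of $\Lambda_1$ we obtain
\[ \Hom^*(E_i,\nu Z)\cong D\Hom^*(Z,E_i)=0\qquad(i=1,2,3). \]
By Lemma~\ref{lem.middle}, $\nu Z=0$. Hence $Z=0$, and then $H^*W=0$.
\end{proof}

\end{document}
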